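\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\m}{\mathbf m}
\newcommand{\p}{\mathbf p}
\newcommand{\jb}{\langle b\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Hydrodynamic Modes of the Lorentz Gas]{Hydrodynamic Modes of the Periodic Lorentz Gas and their Hausdorff Dimension}
\author{Claude}
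\date{Autonomous unpublished manuscript}
\keywords{Lorentz gas, hydrodynamic mode, Hausdorff dimension, transfer operator, Laplace transform}

\begin{abstract}
We study the planar periodic Lorentz gas with finite horizon. To each small wave vector $k$ there corresponds a hydrodynamic mode of diffusion, whose cumulative function traces a curve in the complex plane. Gaspard, Claus, Gilbert and Dorfman predicted that this curve has Hausdorff dimension $1+k\cdot Dk/\lambda+O(|k|^4)$, where $D$ is the diffusion matrix and $\lambda$ the Lyapunov exponent. We prove that the modes exist, as limits in continuous time, and that this prediction is correct. More precisely, the dimension differs from the root of their pressure equation by at most $e^{-c/|k|}$. The modes are obtained as residues of a vector-valued Laplace transform, which we extend meromorphically to a half plane independent of $k$.
\end{abstract}

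\maketitle

\section{Introduction}

Diffusion is an irreversible process produced by reversible microscopic motion, and it is natural to ask how the diffusion coefficient is related to the instability of that motion. The periodic Lorentz gas is the standard model for this question. Two well-known answers require that the system be modified, either by letting particles escape \cite{GN} or by adding a field and a thermostat \cite{CELS}. A third concerns the unmodified system. A density modulated with wave vector $k$ relaxes like $e^{s_kt}$ with $s_k\approx-D|k|^2$, and the corresponding \emph{hydrodynamic mode} is a singular distribution \cite{Ga}. Integrating it along a curve of initial conditions gives a complex-valued function $F_k$ whose image resembles a von Koch curve.

Gilbert, Dorfman and Gaspard \cite{GDG} computed the dimension $D_H(k)$ of this image for multibaker maps and conjectured that, for chaotic systems with two degrees of freedom,
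\begin{equation}\label{eq:conj}
D=\lambda\lim_{k\to0}\frac{D_H(k)-1}{|k|^2}.
\end{equation}
Gaspard, Claus, Gilbert and Dorfman \cite{GCGD} then argued that $D_H(k)$ is the root $d$ of the equation $P(d)=d\,\Re(s_k)$, where $P$ is the pressure function. They deduced that $D_H(k)=1+D|k|^2/\lambda+O(|k|^4)$ and confirmed this numerically for the hard disc Lorentz gas. Their derivation is heuristic. It assumes Axiom~A, takes for granted the limit which defines $F_k$, and reads off the dimension from one sequence of covers, which gives no lower bound. We know of no earlier proof of \eqref{eq:conj} for any billiard.

Much is known rigorously about the Lorentz gas (see \cite{CM,DL} for the history). The motion is diffusive \cite{BS,BSC} and the collision map mixes exponentially \cite{Yo}. The transfer operator of the map has a spectral gap \cite{DZ}, its pressure function is analytic near $1$ \cite{BD}, and the Burnett expansion of the dispersion relation converges \cite{De}. Baladi, Demers and Liverani \cite{BDL} proved exponential mixing for the flow on the torus, and this was extended to initial measures on curves in \cite{BNST}.

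Two difficulties remain. First, $F_k$ is the limit of a quotient of exponentially small quantities, so one needs high-frequency estimates for the flow which are uniform in $k$. The estimates at $k=0$ lose a power of the frequency and cannot simply be perturbed. Second, tangential collisions cut curves into arbitrarily short pieces, and neighbouring pieces may then acquire unrelated phases. There is therefore no reason for $F_k$ to be injective, and the usual separation conditions are unavailable.

In this paper we prove that $F_k$ exists and that its dimension agrees with the root of the pressure equation up to an error $e^{-c/|k|}$. This establishes \eqref{eq:conj} and the expansion of \cite{GCGD}, and determines the asymptotic expansion of the dimension to every order. We do not prove that the exponentially small error vanishes.

As in \cite{Li,Bu}, we study the flow through its Laplace transform. From Butterley \cite{Bu} we take the device of inverting this transform in a weak norm, in which the evolution is Lipschitz in time, so that no generator is needed. Our weak norm is a simplified form of a norm of Demers and Zhang \cite{DZ}. The cancellation mechanism is that of Dolgopyat \cite{Do} and Liverani \cite{Li}. We apply it just above the scale $|b|^{-1/2}$, where $b$ is the frequency, a scale familiar from the work of Tsujii \cite{Ts}. The use of a smoothing operator to pass between weak and supremum norms comes from \cite{BL,BDL}. The only results on billiards which we assume are the central limit theorem and the standard facts listed in Section~\ref{sec:billiards}.

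\section{Results}\label{sec:results}

The scatterers are pairwise disjoint compact convex subsets of $\bR^2$, with $\mathcal C^3$ boundaries of positive curvature $\cK$. The configuration is invariant under a lattice and has finitely many scatterers per cell. The horizon is finite, in the sense that every straight line meets the interior of a scatterer. A point particle moves at unit speed and is reflected elastically.

Let $T:M\to M$ be the collision map on the quotient torus. We use the usual coordinates $x=(r,\varphi)$, arc length and outgoing angle, and write $\mu$ for the invariant probability measure proportional to $\cos\varphi\,dr\,d\varphi$. Let $\Delta(x)\in\bR^2$ be the vector of the first free flight, let $\tau=|\Delta|\in[\tau_{\min},\tau_{\max}]$, and let $\Delta_n$, $\tau_n$ be the Birkhoff sums. We write $q_t(x)\in\bR^2$ for the displacement at time $t$ and $n(t)$ for the number of collisions in $(0,t]$. The positive Lyapunov exponent of the flow with respect to Liouville measure is $\lambda$. By \cite{BS,BSC} there is a positive definite matrix $D$ such that, under any absolutely continuous initial distribution, $q_t/\sqrt t$ converges in law to a centred Gaussian with covariance $2D$.

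We fix a \emph{front} $\Gamma\subset M$, by which we mean the graph of a $\mathcal C^2$ function $\varphi:[r_-,r_+]\to(-\frac\pi2,\frac\pi2)$ with $\varphi'\ge0$. The choice in \cite{GCGD} is $\varphi=0$ on the whole boundary of a disc. We identify arcs with their projections to the $r$-axis, and $|I|$ denotes the length of the projection of $I$. Let $\Lambda_t(x)$ be the factor by which the width of the beam issuing from $\Gamma$ at $x$ has grown at time $t$. Constants $C,c>0$ depend only on the scatterers and on $\Gamma$, and may change from line to line.

It is convenient to treat the slope $v=d\varphi/dr$ as an additional variable. If a curve has slope $v\ge0$ at $x$ and $Tx=(r_1,\varphi_1)$, then its expansion $J=|dr_1/dr|$ and the slope of its image are
\begin{equation}\label{eq:Jv}
J=\frac{\tau(\cK+v)+\cos\varphi}{\cos\varphi_1},\qquad
v_1=\cK(r_1)+\frac{(\cK+v)\cos\varphi_1}{\tau(\cK+v)+\cos\varphi}.
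\end{equation}
In particular $v_1\in\cV:=[\cK_{\min},\cK_{\max}+\tau_{\min}^{-1}]$. Let $\hat M=M\times\cV$ and $\hat T(x,v)=(Tx,v_1)$, and let $J_n$ be the expansion over $n$ steps.\footnote{We always omit the points whose forward orbit has a tangential collision or meets the boundary of a homogeneity strip. They form a countable subset of each curve over which we integrate.} For $z=(k,s,\xi)\in\bC^2\times\bC\times\bC$ define
\[
\cL_zh=e^{g}\cdot h\circ\hat T,\qquad g=ik\cdot\Delta-s\tau-\xi\log J .
\]
We write $b=\Im(s)$, $\jb=1+|b|$ and $|z|_*=|k|+|\Re(s)|+|\xi|$.

In Section~\ref{sec:billiards} we define a class of short unstable curves, called admissible, of length at most $\delta_0<1$. For a bounded Borel function $h$ on $\hat M$ and such a curve $W$, let $h(W)=\int_Wh\,dr$, where $h$ is evaluated at the slope of $W$. Let
\[
\norm h_\fW=\sup_W|W|^{-\alpha}|h(W)|,\qquad \alpha=1-\kappa,
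\]
where $\kappa>0$ is a small constant fixed in Section~\ref{sec:extension}. Let $\fW$ be the Banach space obtained by completion. Its elements are additive functions of admissible curves, and the constant function $1$ corresponds to $W\mapsto|W|$.

\begin{prop}\label{prop:bounded}
For $|z|_*<\kappa/8$ the operator $\cL_z$ is bounded on $\fW$ and depends holomorphically on $z$. The same holds for the functional $h\mapsto(\cL_zh)(I)$, for each arc $I\subset\Gamma$. For such arcs, and for admissible curves, $|(\cL_zh)(I)|\le C\jb|I|^\alpha\norm h_\fW$.
\end{prop}

We prove this in Section~\ref{sec:bounded}. Now suppose that $k$ is real and $\xi\ge0$. For an admissible curve or an arc of $\Gamma$ let
\[
A_I(t)=\int_IJ_{n(t)}^{-\xi}\,e^{ik\cdot q_t}\,dr .
\]
For $\Re(s)>0$ let $\cP(z)=\sum_{n\ge0}\cL_z^n$, and let $f_z=\int_0^\tau\exp\big((ik\cdot\Delta/\tau-s)t\big)\,dt$. Splitting the time integral at the collisions gives
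\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-st}A_I(t)\,dt=(\cP(z)f_z)(I).
\end{equation}

\begin{prop}\label{prop:extension}
There are $\gamma_0>0$ and holomorphic functions $s(k,\xi)\in\bC$ and $\nu_{k,\xi}\in\fW$, defined near $0\in\bC^3$, with $s(0,0)=0$ and $\nu_{0,0}=1$, such that the following hold for all small real $k$ and all small $\xi\ge0$.
\begin{enumerate}
\item $\cL_z\nu_{k,\xi}=\nu_{k,\xi}$ for $z=(k,s(k,\xi),\xi)$.
\item There is $a(k,\xi)\in\bC$, depending continuously on $(k,\xi)$, such that
\[
s\mapsto\cP(z)f_z-\frac{a(k,\xi)\,\nu_{k,\xi}}{s-s(k,\xi)}\in\fW
\]
extends holomorphically to $\Re(s)>-\gamma_0$, with norm at most $C\jb^C$ for $|\Re(s)|<\gamma_0$.
\end{enumerate}
\end{prop}

We prove this in Sections~\ref{sec:cancel} and~\ref{sec:extension}. It implies that the limits by which \cite{GCGD} define the relaxation rate, the mode and the pressure all exist.

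\begin{thmm}\label{thm:modes}
Let $s_k=s(k,0)$ and $P(\beta)=s(0,\beta-1)$.
\begin{enumerate}
\item For small $k\in\bR^2$, the quantity $e^{-s_kt}\int_\Gamma e^{ik\cdot q_t}dr$ has a non-zero limit as $t\to\infty$. The limit
\[
F_k(r)=\lim_{t\to\infty}\frac{\int_{r_-}^{r}e^{ik\cdot q_t}\,dr'}{\int_{r_-}^{r_+}e^{ik\cdot q_t}\,dr'}
\]
exists and is H\"older continuous in $r$. The convergence is uniform and exponentially fast.
\item For $\beta\ge1$ close to $1$, $\ \lim_{t\to\infty}\frac1t\log\int_\Gamma\Lambda_t^{1-\beta}dr=P(\beta)$.
\item $\Re(s_k)=-k\cdot Dk+O(|k|^4)$, $\ P(1)=0$ and $P'(1)=-\lambda$.
\end{enumerate}
\end{thmm}

\begin{proof}
Write $s_*=s(k,\xi)$, $a=a(k,\xi)$ and $\nu=\nu_{k,\xi}$. For arcs $I\subset\Gamma$ define $\nu(I)=(\cL_{(k,s_*,\xi)}\nu)(I)$. Since $\cP(z)f_z=f_z+\cL_z\cP(z)f_z$, the two propositions show that \eqref{eq:laplace} extends to $\Re(s)>-\gamma_0$ for arcs of $\Gamma$ as well as for admissible curves. The extension is $a\nu(I)/(s-s_*)$ plus a holomorphic function which is $O(\jb^C)$ on the strip. At $k=0$, $\xi=0$ we have $A_I=|I|$, so $a(0,0)=1$. Hence $a\nu(I)\to|I|$ uniformly as $(k,\xi)\to0$. The pole is therefore genuine, and so $\Re(s_*)\le0$.

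Let $\chi\ge0$ be smooth, supported in $(0,1)$ and of integral one, with Laplace transform $\tilde\chi$. For $\delta\in(0,1]$ let $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$. We apply the inversion formula to $A_I*\chi_\delta$ and move the contour to $\Re(s)=-\gamma_0/2$. This gives
\begin{equation}\label{eq:smoothed}
(A_I*\chi_\delta)(t)=a\nu(I)\,\tilde\chi(\delta s_*)\,e^{s_*t}+O(\delta^{-C}e^{-\gamma_0t/2}).
\end{equation}

Suppose that $\xi=0$. Then $A_I$ is Lipschitz in $t$, because the speed is one. Choosing $\delta=e^{-\gamma t}$, with $\gamma>0$ small and independent of $k$, we obtain
\begin{equation}\label{eq:asymp}
A_I(t)=a\nu(I)e^{s_kt}+O(e^{-\gamma t}).
\end{equation}
For small $k$ we have $\Re(s_k)>-\gamma/2$. This proves (1), with
\begin{equation}\label{eq:F}
F_k(r)=\nu_{k,0}([r_-,r])\big/\nu_{k,0}(\Gamma),
\end{equation}
a function which is $\alpha$-H\"older by Proposition~\ref{prop:bounded}.

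Suppose that $k=0$. Since $A_I$ is real, the unique pole $s_*$ is real. Since $A_I\ge0$, \eqref{eq:smoothed} shows that
\begin{equation}\label{eq:positive}
a(0,\xi)\,\nu_{0,\xi}(I)\ge0\quad\text{for all }I.
\end{equation}
As $J_{n+j}\ge cJ_n$, we have $A_I(t)\le C(A_I*\chi)(t)\le C^2A_I(t-1)$. If $I=\Gamma$ or $|I|\ge\delta_0/2$, it follows that
\begin{equation}\label{eq:twosided}
C^{-1}\le e^{-tP(1+\xi)}A_I(t)\le C
\end{equation}
for all large $t$, uniformly in small $\xi\ge0$. With $n=n(t)$, the width of the beam is
\[
\Lambda_t=J_n\big(\cos\varphi_n+(t-\tau_n)(\cK(r_n)+v_n)\big)/\cos\varphi .
\]
Hence $cJ_{n(t-\tau_{\max})}\le\Lambda_t\le CJ_{n(t)}$ by \eqref{eq:Jv}, and (2) follows.

By Fubini's theorem there is an admissible $W$ with $|W|\ge\delta_0/2$ on which $t^{-1}\log J_{n(t)}\to\lambda$ almost everywhere. Take $\xi=y/t$ in \eqref{eq:twosided} and let $t\to\infty$. By dominated convergence, $e^{-y(P'(1)+\lambda)}$ is bounded away from $0$ and $\infty$ uniformly in $y>0$. Thus $P'(1)=-\lambda$.

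Finally, replace $k$ by $k/\sqrt t$ in \eqref{eq:asymp} and integrate over a family of parallel admissible segments. The central limit theorem gives $\exp(ts_{k/\sqrt t})\to e^{-k\cdot Dk}$ for every $k$. Hence $s_k$ has no linear term and its quadratic term is $-k\cdot Dk$. Since $s_{-k}=\overline{s_k}$, the function $\Re(s_k)$ is even. This proves (3).
\end{proof}

By the implicit function theorem, for small $k$ the equation
\begin{equation}\label{eq:pressure}
P(d)=d\,\Re(s_k)
\end{equation}
has a unique root $d_k$ near $1$. It is real-analytic in $k$ and satisfies
\begin{equation}\label{eq:dk}
d_k=1+k\cdot Dk/\lambda+O(|k|^4).
\end{equation}
In particular $d_k\ge1$.

\begin{prop}\label{prop:dimension}
There is $c>0$ such that the following hold for all small $k\ne0$.
\begin{enumerate}
\item The $d_k$-dimensional Hausdorff measure of $F_k(\Gamma)$ is finite.
\item For each non-trivial arc $I\subset\Gamma$ there is a probability measure on $F_k(I)$ which gives mass $O(t^{d'})$ to every disc of radius $t$, where $d'=d_k-e^{-c/|k|}$.
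\end{enumerate}
\end{prop}

We prove this in Section~\ref{sec:dimension}. The main result follows.

\begin{thmm}\label{thm:main}
For all small $k\neq0$ and every non-trivial arc $I\subset\Gamma$,
\[
d_k-e^{-c/|k|}\le\dim_HF_k(I)\le d_k .
\]
Consequently $\dim_HF_k(I)=1+k\cdot Dk/\lambda+O(|k|^4)$, and for every unit vector $e$
\[
e\cdot De=\lambda\lim_{t\to0}\frac{\dim_HF_{te}(\Gamma)-1}{t^2}.
\]
\end{thmm}

\begin{proof}
The upper bound is item (1) of Proposition~\ref{prop:dimension}. By item (2), the sum of the $d'$-th powers of the radii in any cover of $F_k(I)$ by discs is bounded below, which gives the lower bound. The other statements follow from \eqref{eq:dk}.
\end{proof}

\begin{rem}
For the triangular lattice of discs in \cite{GCGD} the matrix $D$ is scalar, and we obtain \eqref{eq:conj}. In general, the Taylor series of $d_k$ is an asymptotic expansion of the dimension. The loss $e^{-c/|k|}$ arises because we discard the orbits which pass exponentially close to a cut, near which we cannot exclude that the curve overlaps itself. Whether $\dim_HF_k(\Gamma)=d_k$ exactly remains open.
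\end{rem}

It remains to prove Propositions~\ref{prop:bounded}, \ref{prop:extension} and~\ref{prop:dimension}. We first collect the definitions and facts concerning billiards which these proofs require.

\section{Dispersing Billiards}\label{sec:billiards}

A curve in $M$ is \emph{unstable} if its slopes lie in $\cV$, and \emph{stable} if they lie in $-\cV$. Such curves have uniformly bounded length. The \emph{homogeneity strips} are the sets $\{(j+1)^{-2}<\frac\pi2\mp\varphi<j^{-2}\}$ for $j\ge j_0$, with $j_0$ large, together with the remaining central region. On each strip $\log\cos\varphi$ is $\frac13$-H\"older, with a uniform constant. By a \emph{stable manifold} we mean a homogeneous one, so each of its forward images lies in a single strip.

\begin{defin}[Admissible Curves]
Consider all unstable straight segments, the smooth components of $T\Gamma$, and the smooth components of the forward images of these curves. An \emph{admissible curve} is an open arc $W$ of one of them which lies in one strip and satisfies $|W|\le\delta_0$. It is \emph{long} if $|W|\ge\delta_0/2$.
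\end{defin}

Admissible curves are unstable and have uniformly bounded curvature. For $T\Gamma$ this follows by differentiating \eqref{eq:Jv}, and for the further images see \cite[Proposition~4.29]{CM}. We choose $\delta_0$ so small that the one-step expansion estimate \cite[Lemma~5.56]{CM} holds.

\begin{defin}[Generations]
Let $W$ be admissible or an arc of $\Gamma$. Cut $TW$ at its discontinuities and at the boundaries of strips, and then cut each piece longer than $\delta_0$ into long pieces. The resulting family of admissible curves is $\cG_1(W)$, and $\cG_{n+1}(W)=\bigcup_{V\in\cG_n(W)}\cG_1(V)$. For $V\in\cG_n(W)$ let $J_V$ be the infimum of $J_n$ on $T^{-n}V$. The \emph{ancestors} of $V$ are the elements of $\cG_j(W)$, $1\le j\le n$, which contain $T^{j-n}V$.
\end{defin}

There are $\theta\in(0,1)$ and $\eta\in(0,\frac13]$ such that the following hold for every admissible $W$.
\begin{enumerate}
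\item[(H1)] $T^n$ maps unstable curves to unstable curves and expands them by at least $c\theta^{-n}$. The same holds for $T^{-n}$ and stable curves \cite[Chapter~4]{CM}.
\item[(H2)] For $V\in\cG_n(W)$, the function $\log J_n\circ T^{-n}$ has $\eta$-H\"older constant at most $C$ on $V$ \cite[Lemma~5.27]{CM}. In particular $\sum_V|V|J_V^{-1}\le C|W|$.
\item[(H3)] The sum of $J_V^{-1}$ over those $V\in\cG_n(W)$ with no long ancestor is at most $C\theta^n$. Moreover
\[
\sum_{V\in\cG_n(W)}J_V^{-1}\le C(\theta^n+|W|),\qquad\sum_{V\in\cG_1(W)}J_V^{-3/4}\le C .
\]
\item[(H4)] The points of $W$ whose stable manifold does not extend a distance $\epsilon$ on both sides have measure at most $C\epsilon^\eta$ \cite[\S5.12]{CM}. The stable holonomy between admissible curves is absolutely continuous. If two corresponding points, and the slopes there, differ by at most $\epsilon$, then its Jacobian is $\exp O(\epsilon^\eta)$ \cite[Theorem~5.42]{CM}.
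\item[(H5)] $\big|\int_Wf\circ T^n\,dr-|W|\mu(f)\big|\le C\theta^n\norm f_{\mathrm{Lip}}$ for Lipschitz functions $f$ on $M$.
\item[(H6)] The singularities of the maps $T^j$, $|j|\le N$, lie on at most $C^N$ curves of bounded length \cite[Chapter~4]{CM}.
\end{enumerate}

The first statement of (H3) is the iterated one-step expansion estimate. The second follows from it and (H2) by grouping curves according to their last long ancestor, as in \cite[\S3]{DZ}. The third holds because each strip contains boundedly many elements of $\cG_1(W)$, and $J_V\ge cj^2$ in the $j$-th strip. By \eqref{eq:Jv}, this third statement and (H2) also hold for arcs of $\Gamma$. Property (H5) is \cite[Theorem~7.31]{CM}. That theorem applies after $C|\log|W||$ iterations, and if this number exceeds $n/2$ then $|W|$ is itself exponentially small.

The contact structure of the flow appears through the identity
\begin{equation}\label{eq:contact}
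d\tau=T^*\omega-\omega,\qquad\omega=\sin\varphi\,dr,
\end{equation}
which is the first variation of the length of a chord.

\begin{lem}\label{lem:slopes}
Let $\gamma$ be a path from $x$ to $y$ on which $T,\dots,T^n$ are smooth, and let $v,v'\in\cV$. The slopes after $n$ steps satisfy
\[
|v_n(x,v)-v_n(y,v')|\le C\theta^n|v-v'|+C\sum_{j=0}^n\theta^{n-j}\operatorname{length}(T^j\gamma).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Jv} and \eqref{eq:contact}, $dv_1=(\partial v_1/\partial v)\,dv+O(|dx|+|dx_1|)$, where $\partial v_1/\partial v=J^{-2}\cos\varphi/\cos\varphi_1$. Since $J_j\cos\varphi_j\ge c$, we get $\partial v_j/\partial v=J_j^{-2}\cos\varphi/\cos\varphi_j\le C\theta^j$. Now apply the chain rule and integrate.
\end{proof}

For $\hat x=(x,v)$ and $\hat y=(y,v')$ let $\dist(\hat x,\hat y)=\dist(x,y)+|v-v'|$. Let $\fS$ be the space of bounded Borel functions on $\hat M$ for which
\[
[f]=\sup\frac{|f(\hat x)-f(\hat y)|}{\dist(\hat x,\hat y)^\eta}<\infty,
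\]
where the supremum is over $\hat x\ne\hat y$ with $x,y$ in a common stable manifold. The norm is $\norm f_\fS=\norm f_\infty+[f]$. Note that $\norm f_\fW\le\norm f_\infty$.

Let $G_n$ be the Birkhoff sum of $g$ and let $e_n=\sup|e^{G_n}|$. Suppose that $\Re(\xi)\ge0$ and $|z|_*\le1$. Then $e_n\le Ce^{C|z|_*n}$. For $\hat x,\hat y$ as above, (H1) and Lemma~\ref{lem:slopes} show that $\hat T^n$ contracts their distance exponentially. The functions $\Delta$ and $\tau$ are Lipschitz along stable manifolds, and $\log J$ is $\frac13$-H\"older there. Increasing $\theta$ if necessary, we obtain
\begin{equation}\label{eq:strong}
[G_n+ib\tau_n]\le C,\quad[f\circ\hat T^n]\le C\theta^n[f],\quad
\norm{\cL_z^nf}_\fS\le Ce_n\big(\jb\norm f_\infty+\theta^n[f]\big).
\end{equation}
Similarly, $f_z$ is a holomorphic family in $\fS$ with $\norm{f_z}_\fS\le C$.

\section{$\cL_z:\fW\to\fW$ is Bounded}\label{sec:bounded}

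We use the following inequality of L.~C.~Young \cite{Y36}. Suppose that $h$ is an additive function of the subarcs $V'$ of $V$, and that $|h(V')|\le H|V'|^{\alpha'}$ for some $\alpha'\in[1-\frac\eta2,1]$. If $\psi$ has $\eta$-H\"older constant $H_\psi$, then the Riemann--Stieltjes integral exists and
\begin{equation}\label{eq:young}
\Big|\int_V\psi\,dh\Big|\le CH|V|^{\alpha'}\big(\sup|\psi|+|V|^\eta H_\psi\big).
\end{equation}
We assume that $\kappa\le\eta/2$, so that this applies to elements of $\fW$.

For $V\in\cG_n(W)$ let $\psi_V=(e^{G_n}/J_n)\circ T^{-n}$. For bounded $h$, a change of variables gives
\begin{equation}\label{eq:change}
(\cL_z^nh)(W)=\sum_{V\in\cG_n(W)}\int_V\psi_V\,dh .
\end{equation}
The functions $\tau_n\circ T^{-n}$ and $\Delta_n\circ T^{-n}$ are uniformly Lipschitz on $V$. We divide $V$ into $\lceil\jb\rceil$ equal parts and apply \eqref{eq:young} and (H2) on each, obtaining
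\begin{equation}\label{eq:piece}
\Big|\int_V\psi_V\,dh\Big|\le C\jb^\kappa|V|^\alpha\sup|\psi_V|\,\norm h_\fW .
\end{equation}
By H\"older's inequality, (H2) and (H3),
\begin{equation}\label{eq:sum}
\sum_{V\in\cG_n(W)}|V|^\alpha J_V^{-1}\le C|W|^\alpha(\theta^n+|W|)^\kappa .
\end{equation}
Consequently
\begin{equation}\label{eq:weak}
\norm{\cL_z^n}_\fW\le C\jb^\kappa e_n\qquad\text{for }\Re(\xi)\ge0,\ |z|_*\le1 .
\end{equation}
By continuity \eqref{eq:change} extends to all $h\in\fW$, and it remains valid if a H\"older test function is inserted on $W$.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $I$ be admissible or an arc of $\Gamma$. Then
\[
\sum_{V\in\cG_1(I)}|V|^\alpha J_V^{-1+\kappa/4}\le\Big(\sum_V|V|J_V^{-1}\Big)^\alpha\Big(\sum_VJ_V^{-3/4}\Big)^\kappa\le C|I|^\alpha .
\]
Together with \eqref{eq:piece} this gives the stated bound. For bounded $h$, it also shows that the bounded functions $1_{\{J\le R\}}\cL_zh$ approximate $\cL_zh$ with error $O(R^{-\kappa/8})$. Hence $\cL_zh\in\fW$ even when $\Re(\xi)<0$. Each function $z\mapsto(\cL_zh)(I)$ is holomorphic. Since the evaluations on curves determine the norm, local boundedness implies holomorphy in norm.
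\end{proof}

We next introduce a smoothing operator of finite rank. Let $\epsilon>0$ be small. Take a finite partition of unity $\{\chi_j\}$ on $\hat M$ with bounded overlap, supports of diameter at most $\epsilon^2$, and Lipschitz constants at most $C\epsilon^{-2}$. Choose $(x_j,v_j)$ in the support of $\chi_j$, and let $\sigma_j$ be the segment centred at $x_j$ with slope $v_j$ and $|\sigma_j|=\epsilon$. If one of the translates $\sigma_j+(0,t)$, $0\le t\le\epsilon^2$, is not admissible, replace $\sigma_j$ by any segment of the same length for which all these translates are admissible. Define
\[
\Pi_\epsilon h=\sum_j\ell_j(h)\chi_j,\qquad\ell_j(h)=\epsilon^{-3}\int_0^{\epsilon^2}h\big(\sigma_j+(0,t)\big)\,dt .
\]
Then $\Pi_\epsilon1=1$, $\norm{\Pi_\epsilon f}_\infty\le\norm f_\infty$, and
\begin{equation}\label{eq:Pi}
\norm{\Pi_\epsilon h}_\infty\le\epsilon^{-\kappa}\norm h_\fW,\qquad[\Pi_\epsilon h]\le C\epsilon^{-2-\kappa}\norm h_\fW .
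\end{equation}

\begin{lem}\label{lem:approx}
$|(f-\Pi_\epsilon f)(W)|\le C\epsilon^\eta\norm f_\fS$ for all $f\in\fS$ and all admissible $W$.
\end{lem}

\begin{proof}
Let $B\subset W$ be the set of points whose stable manifold does not extend a distance $C\epsilon^2$ on both sides. By (H4), $|B|\le C\epsilon^{2\eta}$. Let $x\in W$ be at distance at least $C\epsilon$ from the ends of $W$, and let $W_x$ be the subarc of length $\epsilon$ centred at $x$.

Suppose that $\chi_j$ does not vanish at $x$ and the slope of $W$ there. Then $\sigma_j$ was not replaced, because $W$ lies in one strip and is transverse to its boundary. Each translate $\sigma$ of $\sigma_j$ is within $C\epsilon^2$ of $W_x$, and the slopes differ by at most $C\epsilon$. The holonomy from $W_x$ to $\sigma$ is defined outside $B$ and a $C\epsilon^2$-neighbourhood of the ends. It has Jacobian $1+O(\epsilon^\eta)$ and changes $f$ by $O(\epsilon^\eta[f])$. In particular its image omits a subset of $\sigma$ of measure $O(\epsilon^{1+\eta}+|B\cap W_x|)$. Hence
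\[
\big|\Pi_\epsilon f(\hat x)-\epsilon^{-1}f(W_x)\big|\le C\big(\epsilon^\eta+\epsilon^{-1}|B\cap W_x|\big)\norm f_\fS .
\]
We integrate in $x$ and use Fubini's theorem. The ends of $W$ contribute $O(\epsilon\norm f_\infty)$.
\end{proof}

\begin{lem}\label{lem:remainder}
Let $c_1=\eta^2/2$. For $\Re(\xi)\ge0$ and $|z|_*\le1$,
\[
\norm{\cL_z^m(1-\Pi_\epsilon)}_{\fS\to\fW}\le Ce_m\big(\jb\epsilon^{c_1}+\theta^{\kappa m}\big).
\]
\end{lem}

\begin{proof}
Let $\norm f_\fS\le1$ and $u=f-\Pi_\epsilon f$. If $|W|\le\theta^m$ then $|(\cL_z^mu)(W)|\le2e_m|W|\le2e_m\theta^{\kappa m}|W|^\alpha$. Suppose that $|W|>\theta^m$. By Lemma~\ref{lem:approx}, every admissible $V$ satisfies
\[
|u(V)|\le C\min(|V|,\epsilon^\eta)\le C\epsilon^{c_1}|V|^{1-\eta/2}.
\]
We apply \eqref{eq:young} with $\alpha'=1-\eta/2$ to each term of \eqref{eq:change}. By (H3), the sum is at most $Ce_m\jb\epsilon^{c_1}\sum_VJ_V^{-1}\le Ce_m\jb\epsilon^{c_1}|W|$.
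\end{proof}

\section{Cancellation for $\cL_z^n:\fS\to\fW$}\label{sec:cancel}

In this section $\Re(\xi)\ge0$ and $|z|_*\le1$. The following estimate uses no information about the relative phases of different curves of a generation. This is why it is uniform in $k$.

\begin{lem}\label{lem:dolgopyat}
There is $c_2\in(0,1)$, independent of $\kappa$, such that if $|b|$ is large, $W$ is admissible and $\theta^n|b|^3\le|W|$, then
\[
|(\cL_z^{2n}f)(W)|\le Ce_n^2|b|^{-c_2}|W|\big(\norm f_\infty+\theta^n[f]\big).
\]
\end{lem}

\begin{proof}
Assume that $\norm f_\infty+\theta^n[f]\le1$, and let $u=\cL_z^nf$. We must estimate $\sum_{V\in\cG_n(W)}\int_V\psi_Vu\,dr$. Let $\mu_n$ be the image under $T^n$ of the measure $dr$ on $W$. We have $|\psi_Vu|\,dr\le e_n^2\,d\mu_n$, so we may discard any set of $\mu_n$-measure $O(|W||b|^{-c})$. Applying (H5) to a Lipschitz majorant gives
\begin{equation}\label{eq:nonconc}
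\mu_n(E)\le C|W|\Leb(E)
\end{equation}
for every parallelogram $E$ which contains a disc of radius $|b|^{-1}$.

\emph{Step 1: Boxes.} Let $N=\lfloor c\log|b|\rfloor$, with $c$ so small that $N\le n$ and that there are at most $|b|^{1/8}$ curves in (H6). Fix $a\in(0,\frac1{16}]$ so small that $N\theta^N=o(|b|^{-4a})$, and put
\[
\zeta=|b|^{-4a},\qquad\rho=|b|^{a-1/2}.
\]
Then $\rho\le\zeta$ and $|b|\rho^2\zeta=|b|^{-2a}$.

Divide $M$ by a grid into boxes with sides between $\rho$ and $2\rho$. Call a box \emph{bad} if its $C\rho$-neighbourhood, for a large constant $C$, meets a curve from (H6), the boundary of a strip, or the set $\{\cos\varphi<|b|^{-a/2}\}$. The bad boxes have total area $O(|b|^{1/8}\rho+\rho^{2/3}+|b|^{-a/2})=O(|b|^{-a/2})$.

Cut the curves $V$ along the vertical lines of the grid. We discard the end pieces, which by (H3) have $\mu_n$-measure $O(\rho|W|)$. Each remaining arc $U$ crosses a column, and we assign it to the box which contains its left end. By \eqref{eq:nonconc} we may discard the arcs assigned to bad boxes. By (H3) and (H4), the points whose stable manifold does not extend a distance $C\rho$ on both sides have $\mu_n$-measure $O(\rho^\eta|W|)$. We call these points \emph{exceptional}.

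\emph{Step 2: Linearisation.} Fix a good box. Any two points near it are joined by a path made of two stable segments on which $T^{-N}$ is smooth. By (H1), the image of this path under $T^{-j}$ has length $O(\theta^{N-j})$ for $j\le N$. By Lemma~\ref{lem:slopes}, the slopes of all the arcs $U$ assigned to the box differ by $O(N\theta^N)$. They are therefore within $\zeta$ of a constant $v^u\in\cV$. By time reversal, the slopes of all stable manifolds near the box are within $\zeta$ of a constant $v^s\in-\cV$.

Let $(r_0,\varphi_0)$ be the centre of the box, and introduce coordinates by
\[
(r,\varphi)=(r_0,\varphi_0)+X(1,v^u)+Y(1,v^s).
\]
On $U$ we have $Y=Y_U+O(\rho\zeta)$ for a constant $Y_U$, while $X$ ranges over an interval $I_U$ and $dX/dr=1+O(\zeta)$. On stable manifolds $dX=O(\zeta)\,dY$. By Taylor's formula there is a quadratic polynomial $S$ such that
\[
\omega=dS+pY\,dX+O(\rho^2),\qquad p=(v^s-v^u)\cos\varphi_0,\quad|p|\ge c|b|^{-a/2}.
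\]
By \eqref{eq:contact}, $d(\tau_n\circ T^{-n})=\omega+O(\theta^n)$ along $U$. Together with (H2), this gives
\begin{equation}\label{eq:past}
\psi_V(y)=\psi_U\,e^{-ib(S(y)+pY_UX(y))}\big(1+O(|b|^{-c})\big)\qquad\text{for }y\in U,
\end{equation}
where $\psi_U$ is a constant with $|\psi_U|\le Ce_n\mu_n(U)/\rho$.

If $y\in U$ is not exceptional, its stable manifold meets the admissible segment $\sigma=\{Y=0,\ |X|<C\rho\}$ at a point $x$, and $X(x)=X(y)+O(\rho\zeta)$. Integrating \eqref{eq:contact} along this stable manifold gives
\[
\tau_n(y)-\tau_n(x)=S(x)-S(y)+O(\rho^2\zeta+\theta^n).
\]
Attach to $y$ the slope of $U$ and to $x$ the slope $v^u$. Then $\dist(\hat x,\hat y)\le C\zeta$, so \eqref{eq:strong} yields
\begin{equation}\label{eq:future}
u(\hat y)=e^{ibS(y)}\,\tilde u(X(x))+O(e_n|b|^{-c}),\qquad\text{where }\tilde u(X(x)):=e^{-ibS(x)}u(\hat x).
\end{equation}
The function $\tilde u$ is defined on $\sigma$, is bounded by $e_n$, and does not depend on $U$.

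We multiply \eqref{eq:past} by \eqref{eq:future} and change variables by the holonomy $y\mapsto x$. Its Jacobian is $1+O(\zeta^\eta)$ by (H4). Its image differs from $I_U$ by a set whose measure is $O(\rho\zeta^\eta)$ plus a multiple of the measure of the exceptional points of $U$. Summed over all arcs and boxes, the errors are $O(e_n^2|W||b|^{-c})$. Up to these errors, the box contributes
\begin{equation}\label{eq:box}
\int_\sigma\tilde u(X)\,\Psi(X)\,dX,\qquad\Psi(X)=\sum_U\psi_U1_{I_U}(X)e^{-ibpY_UX}.
\end{equation}

\emph{Step 3: Orthogonality.} We have
\[
\int|\Psi|^2\,dX\le\sum_{U,U'}|\psi_U||\psi_{U'}|\min\Big(C\rho,\ \frac2{|bp(Y_U-Y_{U'})|}\Big).
\]
By \eqref{eq:nonconc}, $\sum_U|\psi_U|\le Ce_n|W|\rho$. If $|Y_U-Y_{U'}|\ge|b|^{-1/2}$ then the minimum is at most $C\rho|b|^{-a/2}$. For fixed $U$, the other arcs $U'$ lie in a parallelogram of area $C\rho^2|b|^{-a}$, so the sum of their $|\psi_{U'}|$ is at most $Ce_n|W|\rho|b|^{-a}$. Hence
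\[
\int|\Psi|^2\,dX\le Ce_n^2|W|^2\rho^3|b|^{-a/2}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:box} is $O(e_n^2|W|\rho^2|b|^{-a/4})$. There are $O(\rho^{-2})$ boxes, and the lemma follows.
\end{proof}

On curves with $|W|<\theta^{n/2}$ we use the trivial estimate instead. We conclude that, for large $|b|$ and $\theta^{n/2}|b|^3\le1$,
\begin{equation}\label{eq:high}
\norm{\cL_z^{2n}f}_\fW\le Ce_n^2\big(|b|^{-c_2}+\theta^{\kappa n/2}\big)\big(\norm f_\infty+\theta^n[f]\big).
\end{equation}
For bounded frequencies a qualitative statement is enough.

\begin{lem}\label{lem:low}
Let $z=(0,ib,0)$ and let $f$ be Lipschitz on $\hat M$. If $b\ne0$ then $\cL_z^mf\to0$ in $\fW$. If $b=0$ then $\cL_z^mf$ converges in $\fW$ to a constant $\hat\mu(f)$, and $|\hat\mu(f)|\le\norm f_\infty$.
\end{lem}

\begin{proof}
Consider the unitary operator $U_bh=e^{-ib\tau}h\circ T$ on $L^2(\mu)$. Suppose that $b\ne0$ and that $h$ is an eigenfunction. By ergodicity we may take $|h|=1$, and then $h^j$ is an eigenfunction of $U_{jb}$. Choose a Lipschitz function $\phi$ on $M$ with $|\phi|\le1$ and $|\langle\phi,h^j\rangle|\ge\frac12$. Then $|\langle U_{jb}^{2n}\phi,h^j\rangle|\ge\frac12$ for all $n$. On the other hand, integrating Lemma~\ref{lem:dolgopyat} over parallel segments shows that every weak limit point of $U_{jb}^{2n}\phi$ is bounded by $C|jb|^{-c_2}$. For large $j$ this is a contradiction.

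Thus no $U_b$ with $b\ne0$ has an eigenfunction. The circle extension $(x,\vartheta)\mapsto(Tx,\vartheta-b\tau(x))$ acts on $L^2$ as $\bigoplus_{j\in\mathbb Z}U_{jb}$, so it is weakly mixing. A weakly mixing compact group extension of a mixing transformation is mixing \cite{Ru}. Therefore $U_b^m\to0$ weakly for $b\ne0$. For $b=0$, the operators $U_0^m$ converge weakly to the projection onto the constants.

Fix $v_*\in\cV$ and let $f_N=(\cL_z^Nf)(\cdot,v_*)$. By Lemma~\ref{lem:slopes}, $\cL_z^mf=U_b^{m-N}f_N+O(\theta^N)$ uniformly for $m\ge N$. It follows that all the averages $\ell_j(\cL_z^mf)$ converge to a common limit $l$, which does not depend on $\epsilon$. This limit is $0$ if $b\ne0$ and $\lim_N\mu(f_N)$ if $b=0$. By \eqref{eq:strong}, the sequence $\cL_z^mf$ is bounded in $\fS$. Lemma~\ref{lem:approx}, with $\epsilon$ arbitrarily small, now gives $\sup_W|(\cL_z^mf-l)(W)|\to0$. Since these functions are uniformly bounded and $\alpha<1$, they tend to zero in $\fW$.
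\end{proof}

\section{Meromorphic Extension of $\cP(z):\fS\to\fW$}\label{sec:extension}

We now fix $\kappa=c_1c_2/200$. Given a small $\epsilon_0$ and a large $K$, let
\[
\epsilon_i=\epsilon_0^{2^i},\qquad m_i=2\lceil K\log(1/\epsilon_i)\rceil,\qquad\Pi_i=\Pi_{\epsilon_i}.
\]
We take $\epsilon_0$ so small that $\epsilon_0^{-\kappa}$ exceeds the constants in the preceding estimates. We take $K\ge K_0$, where $K_0$ is chosen so that $\theta^{\kappa m_i/4}\le\epsilon_i$. We consider those $z$ for which
\begin{equation}\label{eq:region}
\Re(\xi)\ge0,\qquad\jb\le\epsilon_0^{-c_1/4},\qquad|z|_*\le r_K .
\end{equation}
Here $r_K<\kappa/8$ depends only on $K$, and is so small that the factor $e^{C|z|_*m_i}$ in the bound for $e_{m_i}$ is at most $\epsilon_i^{-\kappa}$.

Write $\cL=\cL_z$. Let $B_0$ be the identity and define
\[
B_{i+1}=B_i\cL^{m_i}(1-\Pi_i),\qquad R_i=B_i\cL^{m_i}\Pi_i,\qquad Q_i=B_i\sum_{j<m_i}\cL^j .
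\]
By Proposition~\ref{prop:bounded}, these are holomorphic families of operators on $\fW$.

\begin{lem}\label{lem:parametrix}
The series $R=\sum_iR_i:\fW\to\fW$ and $Q=\sum_iQ_i:\fS\to\fW$ converge uniformly on the region \eqref{eq:region}, and
\[
\norm{R-R_0}_\fW\le2\epsilon_0^{c_1/4},\qquad\norm Q_{\fS\to\fW}\le CK\epsilon_0^{-1}.
\]
If in addition $k$ and $\xi$ are real and $\Re(s)>0$, then $(1-R)\cP(z)=Q$ on $\fS$.
\end{lem}

\begin{proof}
By \eqref{eq:strong}, \eqref{eq:weak}, \eqref{eq:Pi} and Lemma~\ref{lem:remainder}, for $j\le m_i$,
\begin{align*}
\norm{\cL^{m_i}(1-\Pi_i)}_\fW&\le\epsilon_i^{-5\kappa},&
\norm{\cL^{m_i}(1-\Pi_i)}_{\fS\to\fW}&\le\epsilon_i^{3c_1/4-2\kappa},\\
\norm{\cL^{m_i}\Pi_i}_{\fW\to\fS}&\le\jb\epsilon_i^{-3\kappa},&
\norm{\cL^j}_\fS&\le\jb\epsilon_i^{-3\kappa}.
\end{align*}
Since $\prod_{j<i}\epsilon_j\ge\epsilon_i$, the first line gives $\norm{B_i}_\fW\le\epsilon_i^{-5\kappa}$, and then $\norm{B_i}_{\fS\to\fW}\le\epsilon_{i-1}^{3c_1/4-7\kappa}$ for $i\ge1$. We have $\jb\le\epsilon_{i-1}^{-c_1/4}$ and $13\kappa\le c_1/4$. The second line therefore gives
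\begin{equation}\label{eq:Ri}
\norm{R_i}_\fW\le\epsilon_{i-1}^{c_1/4},\qquad\norm{Q_i}_{\fS\to\fW}\le m_i\epsilon_{i-1}^{c_1/4}\qquad(i\ge1),
\end{equation}
and also $\norm{Q_0}_{\fS\to\fW}\le m_0\jb\epsilon_0^{-3\kappa}$. This proves the convergence and the bounds.

Next, $Q_i(1-\cL)=B_i-B_{i+1}-R_i$. Summing over $i$ gives $Q(1-\cL)=1-R$ on $\fS$. Under the additional assumptions $e_n\le Ce^{-n\tau_{\min}\Re(s)}$, so by \eqref{eq:strong} the series $\cP(z)$ converges as an operator on $\fS$ and inverts $1-\cL$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
By Lemma~\ref{lem:parametrix}, the operator $(1-R)^{-1}Q$ continues $\cP(z)$ wherever $1-R$ is invertible. We choose $\epsilon_0$ and $K$ differently in three ranges of $b$.

\emph{Large frequencies.} Let $|b_0|$ be large and $|b-b_0|\le1$. Take $K=K_0$ and $\epsilon_0=(2|b_0|)^{-4/c_1}$. By \eqref{eq:Pi} and \eqref{eq:high},
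\[
\norm{R_0}_\fW\le C\epsilon_0^{-2\kappa}(|b|^{-c_2}+\epsilon_0)\le C|b|^{-c_2/2}.
\]
Hence there is $b_1$ such that $\norm R_\fW\le\frac12$ whenever $|b|\ge b_1$ and $|z|_*\le r_{K_0}$. There the extension is holomorphic in $s$ and has norm at most $C\jb^C$.

\emph{Frequencies near zero.} Fix a small $\epsilon_0$, and let $E_*h=\hat\mu(\Pi_0h)\cdot1$. This is a projection of rank one with norm at most $\epsilon_0^{-\kappa}$. Its resolvent therefore has norm $O(\epsilon_0^{-\kappa})$ on the circle of radius $\frac12$ about $1$. Since $\Pi_0$ has finite rank, Lemma~\ref{lem:low} allows us to choose $K$ such that $\norm{R-E_*}_\fW\le3\epsilon_0^{c_1/4}$ at $z=0$. Hence, at $z=0$, the spectrum of $R$ inside the circle is one simple eigenvalue. At this point $B_i1=0$ for $i\ge1$, so $R1=1$ and $Q1=m_0\cdot1$.

We claim that $R$ is holomorphic on a full neighbourhood of $z=0$, including points with $\Re(\xi)<0$. Let $|k|+|s|\le r_K/4$. On the disc $|\xi-r_K/4|\le r_K/4$ we have the bound \eqref{eq:Ri}. On the concentric disc of twice the radius, Proposition~\ref{prop:bounded} gives $\norm{R_i}_\fW\le\epsilon_{i-1}^{-A}$ with $A$ independent of $i\ge1$. By Hadamard's three circles theorem, $\norm{R_i}_\fW\le\epsilon_{i-1}^{c_1/8}$ on an intermediate disc which does not depend on $i$. This disc contains $\xi=0$ in its interior, which proves the claim.

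Near $z=0$ the operator $R$ therefore has a simple eigenvalue $\varrho(z)$ with spectral projection $E(z)$. Both are holomorphic, $\varrho(0)=1$, and $(1-R)^{-1}-E/(1-\varrho)$ is holomorphic. For $z=(0,s,0)$ and $s\downarrow0$ we have
\[
(1-\varrho)E\,\cP(z)1=EQ1\to m_0\cdot1,\qquad\norm{\cP(z)1}_\infty=O(1/s).
\]
Hence $|1-\varrho|\ge cs$, and so $\partial_s\varrho(0)\ne0$. Let $s(k,\xi)$ be the solution of $\varrho=1$ given by the implicit function theorem, and let $\nu_{k,\xi}=E(k,s(k,\xi),\xi)1$.

Let $k$ be small and real, and let $\xi\ge0$ be small. On a fixed disc $|s|<r_*$, the only singularity of the extension of $\cP(z)$ is a simple pole at $s(k,\xi)$, with residue $-EQ/\partial_s\varrho$. This residue is continuous in $(k,\xi)$ and takes its values in $\bC\nu_{k,\xi}$. Applying it to $f_z$ defines $a(k,\xi)$. The regular part is uniformly bounded on a smaller disc, by the maximum principle. The identity $(1-\cL_z)\cP(z)1=1$ persists in $\fW$ under continuation, and $EQ1\ne0$. Taking residues gives item (1).

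\emph{Intermediate frequencies.} Let $r_*/4\le|b_0|\le b_1$, and fix $\epsilon_0$ with $2+b_1\le\epsilon_0^{-c_1/4}$. By Lemma~\ref{lem:low} we may choose $K$ such that $\norm{R_0}_\fW<\frac14$ at $(0,ib_0,0)$. Then $\norm R_\fW\le\frac12$ for all nearby $z$ with $\Re(\xi)\ge0$. Finitely many such neighbourhoods cover this range of frequencies.

For $\gamma_0$, $k$ and $\xi$ small enough, the three ranges cover the strip $|\Re(s)|\le\gamma_0$. The local extensions agree on overlaps because they agree for $\Re(s)>0$. This proves item (2).
\end{proof}

\section{Hausdorff Dimension of $F_k(\Gamma)$}\label{sec:dimension}

Fix a small real $k\ne0$. Write $d=d_k$ and
\[
\nu=\nu_{k,0},\qquad\m=a(0,d-1)\,\nu_{0,d-1},\qquad w_n=e^{-\Re(s_k)\tau_n}/J_n .
\]
Then $\norm{\nu-1}_\fW\le C|k|$, and $\m\to1$ in $\fW$ as $k\to0$. By \eqref{eq:positive}, $\m$ is a positive measure without atoms on $\Gamma$ and on each admissible curve. By \eqref{eq:F}, the increments of $F_k$ are the values of $\nu$ multiplied by a constant of modulus comparable to one.

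Call an arc $B$ \emph{$n$-regular} if $TB,\dots,T^nB$ are admissible. On such an arc the values of $w_n$ have bounded ratios, and we denote their supremum by $w_n(B)$. For small $k$ we have $w_n(B)\le C\theta^{n/2}$. We apply \eqref{eq:change} to the eigenvectors $\nu$ and $\m$. The weight for $\nu$ has modulus $w_n$. By \eqref{eq:pressure} we have $s(0,d-1)=d\,\Re(s_k)$, so the weight for $\m$ is exactly $w_n^d$. Hence
\begin{equation}\label{eq:conformal}
|\nu(B)|\le Cw_n(B),\qquad c\,w_n(B)^d\,\m(T^nB)\le\m(B)\le Cw_n(B)^d\,\m(T^nB).
\end{equation}
For $V\in\cG_n(W)$ we write $w_V=w_n(T^{-n}V)$.

\begin{lem}\label{lem:partition}
$\sum_{V\in\cG_n(W)}w_V^d\le C(\m(W)+\theta^{n/2})$ for every admissible $W$.
\end{lem}

\begin{proof}
Since $w_n^d\le Ce^{C|k|^2n}J_n^{-1}$, the curves with no long ancestor contribute at most $C\theta^{n/2}$ by (H3). Long curves have $\m$-measure at least $\delta_0/4$. By \eqref{eq:conformal}, the sum of $w_U^d$ over the long $U\in\cG_j(W)$ is therefore at most $C\m(W)$. Thus the curves whose last long ancestor is in generation $j$ contribute at most $C\m(W)\theta^{(n-j)/2}$. We sum over $j$.
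\end{proof}

The next lemma reverses the first inequality of \eqref{eq:conformal}, provided that the image of the arc is not extremely short.

\begin{lem}\label{lem:straight}
There is $c_3>0$ with the following property. Let $\delta=e^{-c_3/|k|}$. If $B$ is $n$-regular and $|T^nB|\ge\delta^3$, then $|\nu(B)|\ge c\,\delta^3w_n(B)$.
\end{lem}

\begin{proof}
Let $z=(k,s_k,0)$ and $V=T^nB$, so that $\nu(B)=\int_V\psi_V\,d\nu$. The argument of $\psi_V$ varies by $O(|k|)$ on $V$. Hence
\[
\Big|\int_V\psi_V\,dr\Big|\ge c\,w_n(B)|V| .
\]
Let $l$ be the least integer with $\theta^l\le\delta^3$. We may suppose that $|k|\le c_3\le1$, and then $|k|l\le Cc_3$. Using $\nu=\cL_z^l\nu$ and \eqref{eq:change},
\[
\int_V\psi_V\,d\nu=\sum_{V'\in\cG_l(V)}\int_{V'}\big(\psi_Ve^{G_l}J_l^{-1}\big)\circ T^{-l}\,d\nu .
\]
If we replace $e^{G_l}$ by $1$ and $\nu$ by $1$ on the right, we obtain $\int_V\psi_V\,dr$. The function $(e^{G_l}-1)\circ T^{-l}$ has H\"older norm $O(c_3)$ on each $V'$, and $\norm{\nu-1}_\fW=O(c_3)$. By \eqref{eq:young} and \eqref{eq:sum}, and since $\theta^l\le|V|$,
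\[
\Big|\int_V\psi_V\,d\nu-\int_V\psi_V\,dr\Big|\le Cc_3w_n(B)\sum_{V'}|V'|^\alpha J_{V'}^{-1}\le Cc_3w_n(B)|V| .
\]
The lemma follows if $c_3$ is small enough.
\end{proof}

We now select orbits which stay away from the cuts. Let $N=\lfloor\delta^{-\alpha/2}\rfloor$. Call a point $x$ of an admissible curve $U$ \emph{$t$-safe} if, for each $1\le j\le N$, the point $T^jx$ is at distance at least $t$ from the ends of the element of $\cG_j(U)$ which contains it.

\begin{lem}\label{lem:successors}
There are $\delta_1\in(0,\delta_0/2)$ and $c>0$, independent of the small vector $k$, with the following property. Every admissible $U$ with $|U|\ge\delta_1$ has a finite family of \emph{successors} $U'$, which are the middle halves of distinct elements of $\cG_N(U)$, such that $|U'|\ge\delta_1$, every point of $T^{-N}U'$ is $c\delta$-safe, and $\sum_{U'}\m(T^{-N}U')\ge c\,\m(U)$.
\end{lem}

\begin{proof}
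Retain $V\in\cG_N(U)$ if $|V|\ge2\delta_1$ and $T^{-N}V$ contains a $\delta$-safe point. There are finitely many such $V$, since $T^NU$ has finite length. An arc of length $t$ has $\m$-measure at most $Ct^\alpha$. By \eqref{eq:conformal} and Lemma~\ref{lem:partition}, the preimages of the curves which are not retained have total $\m$-measure at most
\[
C\delta_1^\alpha\big(\m(U)+\theta^{N/2}\big)+CN\delta^\alpha .
\]
Choose $\delta_1$ such that $C\delta_1^\alpha\le\frac14$. Then take $k$ so small that $\frac12\le\m(V)/|V|\le2$ whenever $|V|\ge\delta_1$, and that the displayed quantity is at most $\m(U)/2$. The successors are the middle halves $U'$ of the retained curves $V$. We have $\m(U')\ge\m(V)/8$, so \eqref{eq:conformal} gives the measure estimate.

Let $x\in T^{-N}U'$, let $1\le j\le N$, and put $t=|T^{j-N}V|$. By (H2), the point $T^jx$ is at distance at least $ct$ from the ends of $T^{j-N}V$. It is also within distance $t$ of the image of a $\delta$-safe point. Its distance from the ends of its element of $\cG_j(U)$ is therefore at least $\max(ct,\delta-t)\ge c\delta/2$.
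\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
The arcs $T^{-n}V$, $V\in\cG_n(\Gamma)$, cover $\Gamma$ up to a countable set. By \eqref{eq:conformal}, applied to their subarcs, their images under $F_k$ have diameters at most $Cw_V\le C\theta^{n/2}$. By Lemma~\ref{lem:partition} and (H3),
\[
\sum_{V\in\cG_n(\Gamma)}w_V^d\le C\sum_{U\in\cG_1(\Gamma)}J_U^{-1}\le C .
\]
This proves (1).

For (2), let $I\subset\Gamma$ be a non-trivial arc. By (H3) some generation of $I$ contains a long curve. So for some $n_0$ there is an $n_0$-regular arc $I_0\subset I$ such that $U_0=T^{n_0}I_0$ is long. Starting from $U_0$, we take successors repeatedly. We call the curves obtained after $j$ rounds the \emph{curves of level $j$}, and their preimages in $I_0$ the \emph{arcs of level $j$}. The closure of each arc lies inside its parent. The points which belong to an arc of every level therefore form a compact set $Z$.

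Define a probability measure $\p$ on $Z$ by dividing the mass of each arc among its children in proportion to $\m$. By Lemma~\ref{lem:successors} and \eqref{eq:conformal}, the children carry at least a fraction $c_4$ of the $\m$-measure of their parent, where $c_4>0$ is independent of $k$. Hence an arc $B$ of level $j$ satisfies $\p(B)\le c_4^{-j}\m(B)/\m(I_0)$.

For $x\in Z$ we define nested arcs $I_n(x)$ containing $x$. Let $I_0(x)=I_0$. For $n=jN+i$ with $1\le i\le N$, let $U$ be the curve of level $j$ corresponding to $x$, and let $I_n(x)$ be the arc through $x$ which $T^{n_0+n}$ maps onto an element of $\cG_i(U)$. This arc is $(n_0+n)$-regular. Write $\bar w_n(x)=w_{n_0+n}(I_n(x))$, so that $\bar w_n(x)\le C\theta^{n/2}$. Summing over the arcs of level $j+1$ in $I_n(x)$ and using \eqref{eq:conformal}, we get
\begin{equation}\label{eq:mass}
\p(I_n(x))\le C'c_4^{-n/N}\bar w_n(x)^d\le C'\bar w_n(x)^{d-C/N}.
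\end{equation}
Here and below $C'$ may depend on $k$ and $I$, but $C$ does not.

Suppose that $y\in I_n(x)\setminus I_{n+1}(x)$. The arc from $x$ to $y$ contains the arc from $x$ to an end of $I_{n+1}(x)$. By safety, the image of the latter under $T^{n_0+n+1}$ is an admissible curve of length at least $c\delta$. This curve lies in one strip, so $\cos\varphi\ge c\delta$ on it. By \eqref{eq:Jv}, the last iteration expands by at most $C/\delta$. Hence the image of the arc from $x$ to $y$ under $T^{n_0+n}$ has length at least $c\delta^2\ge\delta^3$. Lemma~\ref{lem:straight} now gives
\begin{equation}\label{eq:separation}
|F_k(x)-F_k(y)|\ge c\,\delta^3\bar w_n(x).
\end{equation}

Given $t>0$, let $n$ be the least integer for which the right side of \eqref{eq:separation} is at most $t$. Every $y\in Z$ with $|F_k(x)-F_k(y)|\le t$ then lies in $I_n(x)$. By \eqref{eq:mass}, the image of $\p$ under $F_k$ gives mass at most $C't^{d-C/N}$ to the disc of radius $t$ about $F_k(x)$. Any disc which meets $F_k(Z)$ lies in such a disc of twice the radius. Finally, $C/N\le e^{-c/|k|}$ for small $k$, by the definitions of $N$ and $\delta$. This proves (2).
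\end{proof}

\end{document}
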